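# Full Box: Motion Planning for Unit Disks in a Rectangle is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study congruent disks that move continuously, without overlapping, inside a rectangle with no obstacles. We prove that it is PSPACE-complete to decide whether one placement of the disks can be moved to another, whether or not the disks are labeled. The same holds for deciding whether a given disk, or any disk, can reach a given target region. Published hardness results for congruent disks require a polygon with holes, and those for polygons without holes require disks of several sizes.

Our starting point is an idea from the tilt model: if a rectangular board is almost full, gridlocked pieces can take the place of walls. We fill the rectangle with a slightly sheared hexagonal packing and encode the computation in the positions of its vacancies.

## 1 Introduction

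The *warehouseman's problem* asks whether a collection of rigid objects in a rectangular box can be moved from one arrangement to another. Hopcroft, Schwartz and Sharir [12] proved it PSPACE-hard for rectangles of many sizes. Their stated aim was to find the simplest geometry for which motion planning stays hard. Hearn and Demaine [11] later showed that dominoes suffice.

In this work the objects are unit disks. Motion planning for disks goes back to Schwartz and Sharir [15]. Spirakis and Yap [17] proved strong NP-hardness for disks of three sizes in a simple polygon. Brocken et al. [5] proved PSPACE-hardness for two sizes in a polygon with holes, and Abrahamsen et al. [1] reduced this to one size. The last paper removes the holes for unit squares, but not for disks. We know of no published hardness result for unit disks in any simple polygon.

These reductions for disks all draw their gadgets with the boundary of the workspace, and a rectangle leaves nothing to draw with. Balanza-Martinez et al. [4, Section 5.5] met the same difficulty in the tilt model. They filled a rectangular board almost completely, so that gridlocked dominoes act as walls and the remaining free space carries the computation. We adapt this idea to disks. The main obstacle is that disks are round, so a row of them pressed between two walls can buckle. Our reduction turns that buckling into the resource that drives the computation.

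### 1.1 Motivations

**Robotics.** Polynomial-time algorithms for unlabeled disk robots assume some separation between robots [3, 10]. Our result shows that an empty rectangular room cannot replace this assumption, unless P = PSPACE.

**Hard disks.** Equal disks in a box are a basic model of statistical physics, and the connectivity of their configuration space matters for sampling by local moves [9]. We show that it is PSPACE-complete to test whether two states lie in the same component.

### 1.2 Our Contributions in Detail

We first construct a packing of a rectangle in which chosen columns of disks are gridlocked and the other columns can slide slightly. The box is a little too short for this packing, so the disks fit only if the sliding columns bend the rows enough. We then use this single global requirement to simulate token jumping in a planar graph. Table 1 compares the result with earlier work.

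| Objects | Workspace | Complexity | Theorem |
|---|---|---|---|
| Rectangles; dominoes | Rectangle | PSPACE-hard | [12]; [11] |
| Unit squares | Polygon with holes | PSPACE-hard | [16] |
| Unit squares | Simple polygon | PSPACE-hard | [1] |
| Disks of three sizes | Simple polygon | Strongly NP-hard | [17] |
| Disks of two sizes | Polygon with holes | PSPACE-hard | [5] |
| Unit disks | Polygon with holes | PSPACE-hard | [1] |
| **Unit disks** | **Rectangle** | **PSPACE-complete** | **4.8, 4.9** |

*Table 1: The complexity of reconfiguration.*

Besides the gridlock idea of [4], we borrow the following:

- Crossing rows and columns of objects carry signals in [1, 2].
- Summing contact inequalities to prove that disks cannot move is the standard stress argument for packings [8].
- The graph of Lemma 4.2 is a version of the sliding-token construction of [11].
- The link between token jumping and token addition and removal is from [13].

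## 2 Preliminaries

**Configuration.** All disks have diameter 1. A *configuration* places them in a closed rectangle, the *box*, with pairwise disjoint interiors. Input coordinates are rational.

**Motion.** A *motion* is a continuous path of configurations. Any number of disks may move at once.

**Parameters.** Let $T$ be a large integer and $C$ a large even constant. Choose $\theta\in[T^{-C}/2,\,T^{-C}]$ such that
$$a=\tfrac12-\theta\qquad\text{and}\qquad h=\sqrt{1-a^2}$$
are rationals of $O(\log T)$ bits. The rational parametrization of the unit circle provides such a $\theta$. Put $\eta=T^{-C/2}$.

**Negligible Quantities.** A quantity is *negligible* if its absolute value is at most $\theta T^{c}$, for a constant $c$ independent of $C$. A sum of $T^{O(1)}$ negligible quantities is negligible. Only finitely many exponents $c$ arise below, and $C$ is chosen large compared with all of them. Hence negligible quantities are much smaller than $\eta$, and $\eta T^{c}$ is much smaller than 1.

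We write $f\lesssim g$ if $f\le g$ up to a negligible error, and $f\approx g$ if $f-g$ is negligible. All congruences are modulo 4.

## 3 Gridlock in a Rectangle

In this section we describe the packing and reduce its geometry to linear rules and one quadratic requirement.

### 3.1 The Packing: Construction

The packing has positive integer parameters $W,H,F^*\le T^{O(1)}$, with $H\equiv0$.

**Sites.** The *sites* are the pairs $(x,y)$ with $0\le x\le W$ and $0\le y\le H$. Let $\sigma(y)=0,1,2,1$ for $y\equiv0,1,2,3$, and let $\varepsilon(y)=\sigma(y+1)-\sigma(y)$. The *home* of $(x,y)$ is the point
$$(x+\sigma(y)a,\ yh).$$
Thus rows are horizontal chains of touching disks, and columns are zigzag chains of touching disks.

There are two kinds of exceptions, called *shifted* sites. For $y\equiv2$, the home of $(0,y)$ is $(0,yh)$. For $y\equiv0$, the home of $(W,y)$ is $(W+2a,yh)$.

**Box.** Put $b=2aF^*/h^2$. The box confines the centers to
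$$[0,\ W+2a]\times[0,\ Hh-\theta^2b/h].$$
Rows $y\equiv0$ are braced against the left wall, and rows $y\equiv2$ against the right wall. Odd rows touch neither.

**Vacancies.** Each site holds one disk, except for a chosen set of *vacancies*, all in odd rows. Columns $0$ and $W$ are the *margins* and have no vacancies. The other columns are *interior*.

An interior column is *loose* if it has a vacancy, and *gridlocked* otherwise. We require that the first three and last three interior columns are gridlocked, and that no two loose columns are adjacent. Vacancies cut rows into *stretches* and columns into *pieces*.

**Edges.** There are three kinds of directed edges between occupied sites.

- A *row edge* goes from $(x,y)$ to $(x+1,y)$.
- A *column edge* goes from $(x,y)$ to $(x,y+1)$.
- A *diagonal* goes from $(x+1,y)$ to $(x,y+1)$ if $\varepsilon(y)=1$, and from $(x,y)$ to $(x+1,y+1)$ if $\varepsilon(y)=-1$.

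Shifted sites have only column edges. Between homes, the three kinds of edges have difference vectors $(1,0)$, $(\varepsilon a,h)$ and $(-\varepsilon(1-a),h)$. Here $\varepsilon=\varepsilon(y)$, except on the column edges of the margins, where it alternates. The first two vectors have length 1, and the third has squared length $1+2\theta$.

**Displacements.** Write the center of a disk as its home plus $(\theta u/a,\ \theta v/h)$. On an edge, $\Delta$ denotes the value at the head minus the value at the tail, and
$$N=(\Delta u/a)^2+(\Delta v/h)^2 .$$
Expanding the squared distance shows that the two disks of an edge do not overlap exactly when
$$\Delta u+\tfrac{a\theta}{2}N\ge0\qquad\text{(row edge)},\tag{1}$$
$$\Delta v+\varepsilon\Delta u+\tfrac{\theta}{2}N\ge0\qquad\text{(column edge)},\tag{2}$$
$$1+\Delta v-\varepsilon\tfrac{1-a}{a}\Delta u+\tfrac{\theta}{2}N\ge0\qquad\text{(diagonal)}.\tag{3}$$
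The walls require
$$u(0,y)\ge0\ \text{ and }\ u(W,y)\le0\ \ (y\text{ even}),\qquad v(x,0)\ge0,\qquad v(x,H)\le-\theta b.\tag{4}$$

A placement is *small* if $|u|,|v|\le T^3$ for every disk. The homes are negligibly close to distinct points of the unit triangular lattice, and the edges are exactly the adjacent pairs. So a small placement is a configuration if and only if it satisfies (1)–(4).

**Sliding Coordinates.** For an interior disk in an odd row $y$, put
$$p=2u,\qquad q=v+\varepsilon(y)u,\qquad z=q-\varepsilon(y)p .$$
In an even row, put $q=z=v$. Informally, $p$ measures sliding along the row and $q$ measures sliding along the column. The *roughness* of a configuration is
$$F=\sum_{y\equiv2}\ \sum_{x\text{ loose}}q(x,y)^2 .$$

### 3.2 The Packing: Formal Results

**Lemma 3.1.** *In a small configuration, the interior disks obey these rules.*

- *(R1) $u\approx0$ in even rows, and $q\approx0$ in gridlocked columns.*
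- *(R2) $\Delta p\gtrsim0$ on the row edges of odd rows, and $\Delta q\gtrsim0$ on column edges.*
- *(R3) $\Delta z\gtrsim-1$ on diagonals.*

*Proof.* For a gridlocked column $x$, telescoping gives
$$\sum_{\text{edges of column }x}(\Delta v+\varepsilon\Delta u)=v(x,H)-v(x,0)+2\sum_{y\equiv2}u(x,y)-\sum_{y\equiv0}m_y\,u(x,y),\tag{5}$$
where $m_0=m_H=1$ and $m_y=2$ otherwise. Summing (1) from the bracing wall along an even row gives
$$u(x,y)\ge-\tfrac{a\theta}{2}\sum_{\text{left of }x}N\quad(y\equiv0),\qquad u(x,y)\le\tfrac{a\theta}{2}\sum_{\text{right of }x}N\quad(y\equiv2).\tag{6}$$

Every $\theta N$ is negligible. By (2), each term on the left of (5) is $\gtrsim0$. By (4) and (6), each term on the right is $\lesssim0$. So all terms are negligible, which gives (R1) in gridlocked columns.

A loose column lies between two gridlocked ones, so (1) gives $u\approx0$ in its even rows. Now (R2) and (R3) are (1)–(3) with the negligible terms dropped. ∎

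We record two consequences of (R1) and (R3).

**(S1)** Let $y$ be odd and $x$ gridlocked. If $x+1$ is gridlocked, then $p(x,y)\lesssim1$. If $x-1$ is gridlocked, then $p(x,y)\gtrsim-1$.

**(S2)** Let $y$ be even and $x$ loose. Then
$$-1-p(x+1,y-1)\lesssim q(x,y)\lesssim1+p(x+1,y+1)\qquad(y\equiv2),$$
$$-1+p(x-1,y-1)\lesssim q(x,y)\lesssim1-p(x-1,y+1)\qquad(y\equiv0).$$
In rows $0$ and $H$, the missing bound is supplied by (4).

**Lemma 3.2.** *In a small configuration, $u,v=O(1)$ throughout columns $0$, $1$, $W-1$ and $W$.*

*Proof.* Write $u_y,v_y$ for the disk $(0,y)$, and let $y$ be odd. By (1) and (S1), $u_y\lesssim u(1,y)\lesssim1/2$. The two column edges at $(0,y)$ give
$$v_{y-1}+u_{y-1}\lesssim v_y+u_y,\qquad v_y-u_y\lesssim v_{y+1}-u_{y+1}.\tag{7}$$
Since $u_{y\pm1}\ge0$, the value of $v$ drops by at most about $1/2$ from each row to the next.

The diagonal at $(0,y)$ gives $v_y-u_y\gtrsim-1$ if $y\equiv1$, and $v_y+u_y\lesssim1$ if $y\equiv3$. By (7), $|v|\lesssim1$ in all rows $\equiv2$. Together with $v_0\ge0\ge v_H$, this gives $|v|\lesssim5/2$ in every row. Then (7) bounds $u$ from below in odd rows and from above in even rows.

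In column 1, the only bound still missing is $u(1,y)\gtrsim u_y$ for odd $y$, which is (1). The right side is the mirror image, with the residues $0,2$ exchanged and the residues $1,3$ exchanged. ∎

**Lemma 3.3.** *Every small configuration has $F\ge F^*-O(H)$.*

*Proof.* Take $x=1$ in (5). By (2) and Lemma 3.2, the left side is at least $-\theta\cdot O(H)$. By (4), (6) and Lemma 3.2, the right side is at most
$$-\theta b+a\theta\sum_{\text{edges of rows }y\equiv2}N+\theta\cdot O(H).$$
In such a row, each loose disk contributes $2q^2/h^2$ to the sum, up to a negligible error. The last edge contributes $O(1)$, and the other edges contribute negligibly. Hence $b\le2aF/h^2+O(H)$. ∎

For the converse, we describe configurations by idealized sliding coordinates. A *plan* assigns numbers $P,Q$ of absolute value at most $T^3/2$ to the interior disks, subject to four conditions.

- **(P1)** $P=0$ in even rows. $Q=0$ in gridlocked columns and in rows $0$ and $H$.
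- **(P2)** $\Delta P\ge0$ on row edges and $\Delta Q\ge0$ on column edges. Also $\Delta Z\ge-1$ on diagonals, where $Z=Q-\varepsilon(y)P$.
- **(P3)** $P(1,1)=1/2$ and $P(W-1,1)=-1/2$. In all other rows, $P(1,y)=P(W-1,y)=0$.
- **(P4)** Every gridlocked column $x$ satisfies
$$\Lambda(x):=\sum_{x'<x}\sum_{y\equiv0}Q(x',y)^2+\sum_{x'>x}\sum_{y\equiv2}Q(x',y)^2+\sum_{y}P(x,y)^2\ \ge\ F^*+1 .$$

**Lemma 3.4.** *Let $\rho=1-\eta$. Each plan has a* realization*, a small configuration that depends continuously on the plan. It has $p=\rho P$ in odd rows and $q\approx\rho Q$. A half-integral plan has a realization with rational coordinates of $O(\log T)$ bits, computable in polynomial time.*

*Proof.* Give each interior disk the main displacement $\rho\,(P/2,\ Q-\varepsilon(y)P/2)$. On each edge between interior disks, let $\hat N$ be the resulting value of $N$, and put $g=\max(0,\hat N-\eta)$. Add a correction $(u^\circ,v^\circ)$ defined as follows.

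- In odd rows, $u^\circ=0$.
- In even rows, $\Delta u^\circ=-\frac{a\theta}{2}g$. The sequence is anchored by $u^\circ(1,y)=0$ if $y\equiv0$, and by $u^\circ(W-1,y)=0$ if $y\equiv2$.
- On column edges, $\Delta v^\circ+\varepsilon\Delta u^\circ=-\frac{\theta}{2}g$. Each piece is anchored by $v^\circ=0$ at its lowest disk, except that the top piece of a loose column is anchored by $v^\circ=-\theta b$ in row $H$.

The corrections are negligible, so the true value of $N$ is at least $g$. With (P2), this gives (1) and (2) between interior disks. The left side of (3) is $\approx1+\rho\,\Delta Z\ge\eta$, so (3) holds too.

The bottom wall is respected by construction, and so is the top wall in loose columns. For a gridlocked column, (5) applied to the corrections gives
$$-v(x,H)/\theta=\tfrac12\sum_{\text{column }x}g+a\sum_{\substack{y\equiv2\\ \text{right of }x}}g+\tfrac a2\sum_{\substack{y\equiv0\\ \text{left of }x}}m_y\,g .$$
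Up to a total error of $\eta T^{O(1)}$, each term $Q^2$ of $\Lambda(x)$ contributes $2aQ^2/h^2$ to this expression. Each term $P^2$ contributes $P^2/(4a^2h^2)$, which is at least $2aP^2/h^2$. By (P4), the expression is at least $b$, so the top wall is respected.

In the left margin, take $(u,v)=(0,0)$ in row 0, $(\rho/4,-\rho/4)$ in row 1, and $(0,-\rho/2)$ in every higher row. Use the mirror image on the right. On all row and column edges at the margins, the linear part of (1) or (2) is zero, by (P3) and the choice of anchors. On their diagonals, the left side of (3) is $\gtrsim1/2$. Condition (4) holds as well.

Continuity and the bound on the bit length follow from the formulas. ∎

## 4 PSPACE-complete Results

Section 4.1 defines the problems, and Section 4.2 gives the problem we reduce from. Section 4.3 places the vacancies, and Section 4.4 proves the reduction correct.

### 4.1 Problems for Disks in a Box

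**Reconfiguration.** Given a box and two configurations, is there a motion from the first to the second? In the *labeled* version each disk has its own destination. In the *unlabeled* version any assignment of disks to destinations is allowed.

**Relocation.** Given a configuration, a disk and a target rectangle, can a motion bring the center of that disk into the target?

**Occupancy.** Given a configuration and a target rectangle, can a motion bring the center of some disk into the target?

### 4.2 Token Jumping

An *AND/OR graph* is a cubic graph in which the edge weights at each vertex are $1,1,2$ (AND) or $2,2,2$ (OR). An orientation is *legal* if every vertex has incoming weight at least 2. A *move* reverses one edge and keeps the orientation legal.

**Theorem 4.1** (Hearn and Demaine [11]). *For simple planar AND/OR graphs, it is PSPACE-complete to decide whether moves lead from one given legal orientation to another. It is also PSPACE-complete to decide whether moves from a given legal orientation can reverse a given edge.*

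Let $\Gamma$ be a graph whose nodes are partitioned into $\tau$ cliques. A *full set* is an independent set of size $\tau$. A *jump* replaces one node of a full set and yields another full set.

**Lemma 4.2.** *For planar $\Gamma$, it is PSPACE-hard to decide whether jumps lead from a full set $I$ to a given full set $I'$. It is also PSPACE-hard to decide whether they lead from $I$ to some full set containing a given node.*

*Proof.* Start from a planar AND/OR graph and make the following replacements.

- Each edge becomes two adjacent *end nodes*, one for each of its ends.
- Each OR vertex becomes a triangle, with one node standing for each incident edge.
- Each AND vertex becomes two adjacent nodes. One stands for the edge of weight 2, and the other for both edges of weight 1.

Join each node of a vertex to the nearer end node of each edge it stands for. The result is planar, and the replacements are its cliques.

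Given a full set, orient each edge away from its chosen end. The edges that a chosen vertex node stands for then point inward, so the orientation is legal. A jump reverses at most one edge.

Conversely, every legal orientation arises in this way. Its full sets are connected by jumps, because the choices at different vertices are independent. Suppose a move turns an edge $e$ away from a vertex. That vertex has a node that does not stand for $e$ and whose edges all point inward. Jump to this node, and then jump between the end nodes of $e$. ∎

### 4.3 Construction Preliminaries

Let $\Gamma$ have $n$ nodes. By adding isolated nodes, we may assume that $n$ and $\tau$ are large.

Every planar graph has a *visibility representation*, computable in linear time [14, 18]. In it, nodes are disjoint horizontal segments. Each edge is a vertical segment that joins the segments of its endpoints and meets no other node. After lengthening and perturbing the segments, we may assume that the nodes have distinct heights, and that all edges and all ends of node segments have distinct abscissae. Number the nodes $1,\dots,n$ from bottom to top, and put
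$$T=n^3,\qquad K=T^2,\qquad R=T^3,\qquad H=8Kn .$$

**Rows.** Node $i$ has the *bar row* $Y_i=8Ki-4K+3$, so $Y_i\equiv3$. The *cut rows* are $X_i=8Ki+1$ for $0\le i<n$, and $X_n=H-1$. Thus $X_{i-1}<Y_i-4K$ and $Y_i<X_i$.

**Columns.** We lay out blocks of columns from left to right, with three gridlocked columns before, between and after them. The first and last blocks are *plugs*. The others follow the order of the abscissae in the representation. The left end of a node gives a *gate*, its right end gives a *stopper*, and an edge gives $R$ *wires*, each in its own block. Let $M\le3nR$ be the number of wires.

**Plug.** A plug is a single column with a vacancy in row 1. The plugs make (P3) possible.

**Gate.** The gate of node $i$ consists of three columns $c_i-1$, $c_i$, $c_i+1$. Its vacancies are $(c_i-1,Y_i)$, together with $(c_i\pm1,y)$ for all odd $y$ with $Y_i-4K<y<Y_i$. The middle column is gridlocked.

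The diagonals through the odd rows of column $c_i$ form a path from row 0 to row $H$, called the *spine*. It visits column $c_i+1$ in rows $\equiv0$ and column $c_i-1$ in rows $\equiv2$. Write $z_k$ for the value of $z$ on the spine in row $Y_i-k$. The disks with $0\le k<4K$ form the *chain*. Those in rows $\equiv2$ have indices in
$$J=\{1,5,\dots,4K-3\}.$$

```
          c-1   c   c+1
 Y+1       o    o    o    o    o
 Y         .    z0   =    =    =  ...  bar
 Y-1       z1   o    o    o    o
 Y-2       .    z2   .    o    o
 Y-3       o    o    z3   o    o
 Y-4       .    z4   .    o    o
 Y-5       z5   o    o    o    o
```

*Figure 1: The top of a gate, drawn by site indices. Dots are vacancies.*

**Bar.** The stopper of node $i$ is a single column $r_i$ with the vacancy $(r_i,Y_i)$. The *bar* of $i$ is the stretch of row $Y_i$ from column $c_i$ to column $r_i-1$. Pushing the bar to the right lets the whole chain advance, which adds about $4K^2$ to the roughness.

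**Wire.** A wire of the edge $ij$, with $i<j$, is a single column with vacancies in the rows $X_l$ for all $l<i$ and all $l\ge j$. Its *main piece* meets the rows $Y_i,\dots,Y_j$. By visibility, the only bars it crosses are those of $i$ and $j$. Each other piece is either a single disk in row $0$ or $H$, or a *side piece* that meets exactly one bar row. Pushing both bars flattens the main piece and loses roughness.

**Demand.** With $f=\sum_{k\in J}k^2$, set
$$F^*=MH/4+nf+(4\tau-5)K^2 .$$
The construction has polynomial size, and it has $O(n^2T^3)$ vacancies. Note that $n^2T^3=o(K^2)$.

### 4.4 Reconfiguration is PSPACE-complete

A *state* consists of a level $\lambda_i\in[0,1]$ for each node, and a nondecreasing profile with values in $[-1,1]$ on each main piece and side piece. A piece is *split at $i$* if its profile is $-1$ up to and including row $Y_i$, and $+1$ above it. We require the following.

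- Each side piece is split at the node whose bar row it meets.
- Each main piece, with at most one exception, is split at an endpoint of its edge.
- If $\lambda_i>0$, then the main pieces of all edges at $i$ are split at $i$.
- $\sum_i\lambda_i\ge\tau-1$.

A state defines $P$ and $Q$ as follows. On main and side pieces, $Q$ is the profile. On the bar of $i$, $P=\lambda_i$. On its chain, $Z=\lambda_i+k$ in row $Y_i-k$; this sets $Q$ in even rows and $P$ in odd rows. In row 1, $P=1/2$ to the left of the left plug and $P=-1/2$ to the right of the right plug. All other values are 0.

**Lemma 4.3.** *Every state defines a plan.*

*Proof.* Conditions (P1) and (P3) are immediate, and $P$ is constant on every stretch. Profiles are nondecreasing. Each chain disk in an even row has a vacancy above it, and below it either a vacancy or a disk with $Q=0$. So (P2) holds on row and column edges.

On a diagonal inside a chain, $\Delta Z=-1$. The diagonal entering the chain from below has $\Delta Z>0$, and the one leaving it at the top has $\Delta Z=-\lambda_i$.

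Any other diagonal has $|Z|\le1$ at one end and $Z=0$ at the other, unless a wire $x$ crosses a bar $i$ with $\lambda_i>0$. In that case the wire is split at $i$. Its disk on the bar has $Z=\lambda_i-1\in[-1,0]$, and both diagonal neighbors of that disk have $Z=0$. The diagonals $(x,Y_i-1)\to(x+1,Y_i)$ and $(x-1,Y_i)\to(x,Y_i+1)$ have $\Delta Z=\lambda_i+1$ and $\Delta Z=1-\lambda_i$. This proves (P2).

For (P4), fix a gridlocked column $x$. Every wire but one contributes at least $H/4-1$ to $\Lambda(x)$. Gate $i$ contributes at least
$$\sum_{k\in J}(\lambda_i+k)^2\ \ge\ f+(4K^2-2K)\lambda_i .$$
This contribution comes from the chain disks $k\in J$ if $x<c_i$, from the disks $k+1$ if $x=c_i$, and from the disks $k+2$ if $x>c_i$. Therefore
$$\Lambda(x)\ge MH/4+nf+4(\tau-1)K^2-O(nT^3)\ge F^*+1 .\qquad∎$$

For a full set $I$, take $\lambda$ to be the indicator of $I$. Split each main piece at its endpoint in $I$, or at its lower endpoint if neither is in $I$. Let $\mathcal C(I)$ be the realization of this state.

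**Lemma 4.4.** *If jumps lead from $I$ to $I'$, then a motion leads from $\mathcal C(I)$ to $\mathcal C(I')$.*

*Proof.* If both endpoints of an edge have level 0, we can move the splits of its wires from one endpoint to the other. We do this one wire at a time, interpolating the two profiles linearly.

To jump from $i$ to $j$, first lower $\lambda_i$ to 0. All neighbors of $j$ now have level 0, so we can split the wires of all edges at $j$ there. Then raise $\lambda_j$ to 1. After the last jump, adjust the splits on edges with no endpoint in $I'$. This is a continuous path of states, and Lemmas 4.3 and 3.4 turn it into a motion. ∎

We now show that no motion can do more than this.

**Lemma 4.5.** *Every motion from $\mathcal C(I)$ stays small. Throughout the motion, $|q|\lesssim2$ for every loose-column disk in a row $\equiv2$ that is not on a chain.*

*Proof.* We show that $u,v=O(K)$ in every small configuration. Since $K=T^2$, no coordinate can then be the first to reach $T^3$.

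By (S2) and (S1), $|q|\lesssim2$ for every even-row disk of a loose column that is not on a spine.

Consider a gate with middle column $c$, and an odd row in which this gate has no vacancy. By (R2) and (S1),
$$-1\lesssim p(c-2,y)\lesssim p(c,y)\lesssim p(c+2,y)\lesssim1,$$
so the spine has $|z|\lesssim1$ in that row. By (R3), $z$ drops by at most about 1 per row going up the spine. Also $z\ge0$ in row 0 and $z\le0$ in row $H$. Hence $z=O(K)$ on the whole spine. A row $\equiv2$ outside the chain lies between two odd rows with no vacancy of the gate, so $|z|\lesssim2$ there.

All interior disks in even rows are now bounded. An odd-row disk in a gridlocked column is bounded by (R1) and its two diagonals, or by Lemma 3.2. An odd-row disk in a loose column is bounded by (R2) and its four row and column neighbors. Lemma 3.2 covers the margins. ∎

For a configuration along such a motion, define
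$$s_i=\max\bigl(0,\ p(c_i,Y_i)\bigr),\qquad \Phi_i=\sum_{k\in J}z_k^2\quad\text{(on the chain of }i\text{)}.$$
We have $s_i\lesssim1$, because $p(c_i,Y_i)\lesssim p(c_i+2,Y_i)\lesssim1$. Let $D$ be the sum of $\max(0,1-q^2)$ over all wire disks in rows $\equiv2$.

**Lemma 4.6.** *Throughout any motion from $\mathcal C(I)$,*
$$4K^2\sum_i s_i-D\ \ge\ (4\tau-5)K^2-O(n^2T^3).$$

*Proof.* We bound the roughness from above, first on the wires and then on the chains.

*Wires.* Let $(x,y)$ be a wire disk with $y\equiv2$ and $q>1+\eta$, and suppose $(x,y+1)$ is occupied. By (R2) and the diagonal leaving $(x,y+1)$,
$$p(x,y+1)\lesssim1-q(x,y+1)\lesssim1-q(x,y).$$
By (S2), $p(x+1,y+1)\gtrsim q(x,y)-1$. So $p$ passes from below $-\eta/2$ to above $\eta/2$ on this edge of row $y+1$. By (R2), that happens at most once in each stretch.

If instead $q<-1-\eta$ and $(x,y-1)$ is occupied, the same rules give
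$$p(x,y-1)\lesssim1+q(x,y),\qquad p(x+1,y-1)\gtrsim-1-q(x,y).$$
This also happens at most once in each stretch.

There are $O(n^2T^3)$ stretches and vacancies. So only $O(n^2T^3)$ wire disks in rows $\equiv2$ have $|q|>1+\eta$, and each has $|q|\lesssim2$. By Lemma 4.5, the $O(n)$ other loose columns contribute $O(nH)$ outside the chains. Hence
$$F\le MH/4-D+\sum_i\Phi_i+O(n^2T^3).\tag{8}$$

*Chains.* Fix a gate, write $s=s_i$, and put $w_k=s+k-z_k$ for $0\le k\le4K$. We have $z_0\lesssim s$ and $z_{4K}\gtrsim-1$. With (R3), this gives
$$0\lesssim w_0\lesssim w_1\lesssim\dots\lesssim w_{4K}\lesssim4K+2 .$$
Since $\sum_{k\in J}k=2K^2-K$,
$$\Phi_i=f+4K^2s+O(K)-\sum_{k\in J}t_k,\qquad\text{where } t_k=w_k\,(2s+2k-w_k).$$

Suppose $w_{2K+1}\le T$. For $k\ge T$ we have $w_k\lesssim2k$, so $t_k\gtrsim0$. For $k<T$ we have $t_k\gtrsim-T^2$. Therefore
$$\Phi_i\le f+4K^2s_i+O(T^3).\tag{9}$$
If $w_{2K+1}=T$, then also $t_k\gtrsim TK$ for each of the at least $K/5$ indices $k\in J$ with $k\ge3K$. In that case the bound (9) improves by $T^5/5$.

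At the start of the motion, every gate has $w_{2K+1}<T$. Suppose some gate reaches $w_{2K+1}=T$, and consider the first time this happens. Then (8) and (9) give
$$F\le MH/4+nf+O(nT^4)-T^5/5,$$
which contradicts Lemma 3.3. So (9) holds for all gates at all times. Combining (8), (9) and Lemma 3.3 proves the claim. ∎

**Lemma 4.7.** *Let a motion start at $\mathcal C(I)$, and let $S$ be the set of nodes with $s_i\ge1/(2n)$ at its end. Then jumps lead from $I$ to a full set containing $S$.*

*Proof.* Put $\gamma=1/(4n)$. Suppose that at some time $s_i,s_j\ge\gamma$ for an edge $ij$ with $i<j$. By (R2), $p\gtrsim\gamma$ along both bars.

Let $x$ be a wire of this edge. The diagonal entering $(x,Y_i+1)$ gives $q(x,Y_i+1)\gtrsim\gamma-1$. The diagonal leaving $(x,Y_j)$ gives $q(x,Y_j)\lesssim1-\gamma$. By (R2), $|q|\lesssim1-\gamma$ in all rows in between, and at least $2K$ of these rows are $\equiv2$.

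Summing over the $R$ wires gives $D\gtrsim2KR\gamma=T^5/(2n)$. But Lemma 4.6 gives $D=O(nT^4)$, a contradiction since $T=n^3$. So the nodes with $s_i\ge\gamma$ form an independent set at all times.

Lemma 4.6 also gives $\sum_i s_i\ge\tau-5/4-o(1)$. The nodes with $s_i<2\gamma$ contribute less than $1/2$ to this sum, and each other node contributes $\lesssim1$. So at least $\tau-1$ nodes have $s_i\ge2\gamma$.

By uniform continuity, we can choose finitely many times, including the first and the last, such that each $s_i$ changes by less than $\gamma$ between consecutive times. Let $S_0=I,\ S_1,\dots,S_r=S$ be the sets of nodes with $s_i\ge2\gamma$ at these times. Every term of
$$S_0,\quad S_0\cup S_1,\quad S_1,\quad S_1\cup S_2,\quad\dots,\quad S_r$$
is an independent set of size $\tau-1$ or $\tau$, and consecutive terms are nested. So successive full sets in this list share at least $\tau-1$ nodes, and differ by at most one jump. The last full set in the list contains $S$. ∎

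**Theorem 4.8.** *Labeled and unlabeled reconfiguration of unit disks in a rectangle are PSPACE-complete. Hardness holds even when every input number is a rational whose bit length is logarithmic in the number of disks.*

*Proof.* Canny's roadmap algorithm decides in polynomial space whether two given points of a semialgebraic set lie in the same connected component [6, 7]. The configurations form such a set, so the labeled problem is in PSPACE. For the unlabeled problem, try all assignments in turn.

For hardness, map an instance $(\Gamma,I,I')$ of Lemma 4.2 to the box with the configurations $\mathcal C(I)$ and $\mathcal C(I')$. These are computable in polynomial time by Lemma 3.4. A sequence of jumps gives a motion by Lemma 4.4.

Conversely, by Lemma 4.5 each disk stays negligibly close to its home in any motion. So an unlabeled solution is also a labeled one. At its end $S=I'$, and Lemma 4.7 gives a sequence of jumps from $I$ to $I'$. ∎

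**Corollary 4.9.** *Relocation and occupancy for unit disks in a rectangle are PSPACE-complete.*

*Proof.* Let $\mathcal X\subseteq\mathbb R^d$ be the set of configurations, and let $\mathcal G$ be the subset meeting the goal. The goal is reachable exactly when the start, placed at height 0, is connected to $\mathbb R^d\times\{1\}$ within the semialgebraic set
$$(\mathcal X\times\{0\})\ \cup\ (\mathcal G\times[0,1])\ \cup\ (\mathbb R^d\times\{1\}).$$
This gives membership in PSPACE.

For hardness, use the second problem of Lemma 4.2, with target node $i$. Designate the disk $(c_i,Y_i)$. Let the target rectangle consist of its positions with $1/4\le u\le1$ and $|v|\le1$. By Lemma 4.5, no other disk can enter this rectangle.

If $i\in I'$, then in $\mathcal C(I')$ this disk has $u=\rho/2$ and $v\approx\rho/2$, so it lies in the target. Conversely, whenever it lies in the target we have $s_i\ge1/2$. Lemmas 4.4 and 4.7 complete the proof. ∎

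## 5 Future Work

Our reduction chooses the two side lengths of the box separately. We do not know whether the problem stays hard in a square, where one length would have to fit both the rows and the columns.

The construction also depends on inverse-polynomial tolerances, and its disks barely move. Is reconfiguration in a rectangle still hard if the given configurations leave a constant gap around every disk? More generally, it would be interesting to know how low the density must be before the problem becomes tractable.
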